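# A short proof that planar point sets have large connected matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer, Cabello, Mészáros, Schnider and Soukup proved that any $n\ge2$ points in general position in the plane have a connected matching of size at least $(5n+1)/27$, computable in $O(n\log n)$ time. We give a short, elementary proof. It yields the larger size $\lfloor (n+1)/4\rfloor$ in $O(n)$ time. In a separate section we use the same two lemmas to show that the optimal bound is exactly $\lceil (n-1)/3\rceil$.

## 1. Introduction

Let $P$ be a set of $n$ points in the plane, no three collinear. A *matching* is a set of segments with endpoints in $P$, no two sharing an endpoint. It is *connected* if the union of its segments is connected. Let $f(n)$ be the largest size of a connected matching that can be guaranteed for every such $P$.

### Previous work

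The best lower bound I know of is the main theorem of Aichholzer, Cabello, Mészáros, Schnider and Soukup [1].

**Theorem A ([1]).** *For $n\ge2$, the set $P$ has a connected matching of size at least $(5n+1)/27$, and one can be computed in $O(n\log n)$ time.*

They also showed that $f(n)\le\lceil (n-1)/3\rceil$, and left closing the gap as an open problem.

Their proof of Theorem A, the only one I know, has four stages:

1. A weighted triangle-splitting theorem gives a balanced separating path with at most two edges (compare [2]). Computing it uses linear programming.
2. A maximal matching across one edge of the path is computed by a sweep with a search tree.
3. A lemma with three parameter regimes, implemented with an incremental convex hull, enlarges a matching across the other edge.
4. The resulting bounds are balanced against each other.

Families of pairwise crossing segments are special connected matchings. Gehrunger [6] recently proved that such families of linear size always exist; see also the preprint [8], whose full text I have not seen. Some point sets have no such family of size above $8\lceil n/41\rceil$ [3], so that route cannot give either theorem below.

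### What is new

**Theorem 1.** *For $n\ge2$, the set $P$ has a connected matching of size at least $\lfloor (n+1)/4\rfloor$, and one can be computed in $O(n)$ time.*

Section 2 contains the entire proof of Theorem 1 and of Theorem A. It uses none of the four stages above. Its only algorithmic tool is linear-time selection of an element of given rank [4]. For the time bound in Theorem A, sorting is enough. Running times are in the usual real-RAM model.

The idea is to form many disjoint groups of points whose convex hulls have a common part. If one or two segments join this common part to a vertex of the convex hull of $P$, they must cross a hull edge of every group they avoid. The groups come from a halving line, as in the lifting argument of Mulzer and Werner [7]. A segment ending at a hull vertex is also used as a connector in [1], for sets with a deep point.

Section 3, which is not needed for Theorem A, closes the gap left in [1].

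**Theorem 2.** *Any $3k-1$ points in general position have a connected matching of size $k$. With the upper bound of [1], this gives $f(n)=\lceil (n-1)/3\rceil$ for all $n\ge2$.*

No near-linear running time is claimed for Theorem 2.

## 2. The short proof

Call a vertex of $\operatorname{conv}P$ a *corner*. We use two evident facts.

- A corner does not lie in the convex hull of the other points of $P$.
- An open halfplane that contains a point of $P$ contains a corner: take a point of $P$ in it that is farthest from its boundary line.

**Lemma 3.** *Let $S$ be a connected matching that has a corner as an endpoint. Suppose we have $t$ pairwise disjoint subsets of $P$, called groups, each with at least three points and with no endpoint of $S$. If $S$ meets the convex hull of every group, then $P$ has a connected matching of size $|S|+t$.*

*Proof.* Let $G$ be a group. The union of $S$ is connected, contains a point of $\operatorname{conv}G$, and contains a corner outside $\operatorname{conv}G$. So it meets an edge of $\operatorname{conv}G$. Add one such edge for each group. ∎

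**Lemma 4.** *Let $C$ be a convex polygon whose vertices belong to $P$ and are not corners.*

*(a) If $C$ is a triangle $uxy$ and $v\in P$ lies in its interior, then there is a corner $o$ such that $vo$ crosses $ux$ or $uy$.*

*(b) If $C$ has at least four vertices, then there are a vertex $v$ of $C$ and a corner $o$ such that $vo$ crosses the diagonal joining the two neighbours of $v$.*

*Proof.* Every corner lies outside $C$.

(a) The line $vy$ separates $u$ from $x$. Take a corner $o$ strictly on the side of $u$. The segment $vo$ leaves $C$, and it cannot do so through $xy$.

(b) The angles of $C$ average at least $\pi/2$, so the angles at some two adjacent vertices $v,w$ sum to at least $\pi$. Take a corner $o$ strictly on the same side of the line $vw$ as $C$. In the triangle $vwo$, the angles at $v$ and $w$ sum to less than $\pi$. So one of them, say the one at $v$, is smaller than the angle of $C$ there. Hence $vo$ starts into the triangle formed by $v$ and its two neighbours, and it must leave through the opposite side. ∎

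### Proof of Theorem 1

For $n\le6$ one segment suffices. Otherwise discard at most three points so that $n=4t+3$ with $t\ge1$. We need a connected matching of size $t+1$.

**The groups.** Take a corner $z_0$ and a line $\ell$ through it with $2t+1$ points strictly on each side. Match the two sides arbitrarily. The resulting segments all cross $\ell$ on the same side of $z_0$, because $z_0$ is a corner. Number them $s_1,\dots,s_{2t+1}$ so that $z_0$ and their crossing points $z_1,\dots,z_{2t+1}$ appear in this order along $\ell$, breaking ties arbitrarily.

Regard $z_0$ as a degenerate segment $s_0$. For $0\le i<t$, let $G_i$ consist of the endpoints of $s_i$ and $s_{2t+1-i}$. These $t$ groups are disjoint, and the convex hull of each contains the interval
$$I=[z_t,z_{t+1}]\subset\ell .$$

**The four remaining points.** Write $s_t=pq$ and $s_{t+1}=p'q'$, with $p,p'$ on the same side of $\ell$. If one of these four points is a corner, apply Lemma 3 to the segment $s_t$ or $s_{t+1}$ containing it. This gives size $1+t$.

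So assume that none of them is a corner. It suffices to find *two crossing segments, at least one meeting $I$, whose endpoints are a corner $o$ and three of the four points*. We then discard the group containing $o$, and Lemma 3 gives size $2+(t-1)=t+1$.

*Case 1: the four points form a convex quadrilateral.* Either $pq$ and $p'q'$ are its diagonals, or they are opposite sides. In the latter case the diagonals are $pq'$ and $p'q$, and $I$ is the whole intersection of $\ell$ with the quadrilateral. Either way both diagonals meet $I$, so Lemma 4(b) gives the two segments.

*Case 2: one point lies inside the triangle of the other three.* By symmetry, say $p'$ lies inside $pqq'$. By Lemma 4(a), there is a corner $o$ such that $p'o$ crosses $qp$ or $qq'$. If it crosses $qp$, we are done, since $qp$ contains $z_t$.

Suppose it crosses $qq'$. Extend $q'p'$ beyond $p'$ to a point $y$ of $pq$. The line $\ell$ meets the triangle $yqq'$ exactly in $I$. The part of $p'o$ from $p'$ to $qq'$ lies in this triangle and crosses $\ell$, so it meets $I$.

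**Running time.** Let $z_0$ be the lexicographically smallest point. Select the two middle points in the angular order around $z_0$, and draw $\ell$ through their midpoint. Two more selections give $s_t$ and $s_{t+1}$. The order among the segments before them, or among those after them, is irrelevant.

One scan finds the corner $o$ prescribed in the proof of Lemma 4. We need not test beforehand whether the four points are corners. The two cases use only that $o$ is not among them, and if it is, we have found a corner among the four. Finally, since $|S|\le2$, Lemma 3 takes constant time per group. The total is $O(n)$. ∎

### Proof of Theorem A

For $n\ge9$ we have
$$\left\lfloor \frac{n+1}{4}\right\rfloor\ \ge\ \frac{n-2}{4}\ \ge\ \frac{5n+1}{27}.$$
For $2\le n\le5$ one segment suffices. For $6\le n\le8$ two crossing segments suffice, and any five points span two crossing segments because $K_5$ is not planar (this is Klein's observation, see [5]). ∎

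## 3. The exact bound

We now prove Theorem 2, using groups of three points. Let $|P|=3k-1$. The word *corner* still refers to $P$.

### Step 1: peeling off triangles

Let $Q\subseteq P$ have $3m-1$ points. A *chord* of $Q$ is a segment joining two vertices of $\operatorname{conv}Q$. It is *balanced* if at least $m-1$ points of $Q$ lie strictly on each side of its line. Start with $Q=P$ and $m=k$.

Suppose $Q$ has no balanced chord. Then $m\ge2$, and we choose a triangle as at the start of the separating-path argument in [1]. Let $a,b_1,\dots,b_h$ be the vertices of $\operatorname{conv}Q$ in counterclockwise order. The number of points of $Q$ to the right of the directed line $ab_i$ grows from $0$ to $3m-3$. Take the last $i$ for which it is at most $m-2$. Since $ab_{i+1}$ is not balanced, at most $m-2$ points lie to its left.

Let $T$ be the solid triangle $ab_ib_{i+1}$. Its two *caps* are the open halfplanes to the right of $ab_i$ and to the left of $ab_{i+1}$. They cover $(\operatorname{conv}Q)\setminus T$ and are disjoint within $\operatorname{conv}Q$. Therefore:

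> (1) A connected subset of $\operatorname{conv}Q$ that misses $T$ lies in a single cap of $T$.

Remove the three vertices of $T$ from $Q$, decrease $m$ by one, and repeat until $Q$ has a balanced chord.

Throughout this process, *each cap of each removed triangle contains at most $m-1$ points of the current set $Q$.* To see this, consider the step that removes $T$ and passes from $m$ to $m-1$.

- The two new caps contain at most $m-2$ points by construction.
- An old cap that contains a vertex of $T$ loses a point.
- An old cap that contains no vertex of $T$ misses $T$. By (1), its intersection with $\operatorname{conv}Q$ lies in a new cap, so it contains at most $m-2$ points.

From now on $Q$ and $m$ have their final values, so $k-m$ triangles have been removed. Applying (1) at the stage when each triangle was removed, we obtain:

> (2) A connected subset of $\operatorname{conv}Q$ that contains at least $m$ points of $Q$ meets every removed triangle.

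The vertex sets of the removed triangles are our groups.

### Step 2: reaching a corner

Let $pq$ be a balanced chord of $Q$, and let $U,V\subset Q$ be the sets of points on its two sides. Every segment from $U$ to $V$ crosses $pq$. So $pq$, together with any matching of size $m-1$ between $U$ and $V$, is a connected matching of size $m$. Call it a *star*.

If $Q$ contains a corner, take a star using that point. Then (2) and Lemma 3 give size $m+(k-m)=k$. So assume that $Q$ contains no corner.

Suppose $m=1$. By (2), both $p$ and $q$ lie in every removed triangle. The first removed triangle has three corners as vertices. These corners, together with $p$ and $q$, span two crossing segments. Their four endpoints include a corner and one of $p,q$. Lemma 3, applied with the other $k-2$ groups, gives size $k$.

Now let $m\ge2$. It suffices to find *a connected matching $M$ of size $m$ on $Q$, an unmatched point $v\in Q$, and a corner $o$ such that $vo$ crosses $M$*. Indeed, $M$ meets every removed triangle by (2). After discarding the group containing $o$, Lemma 3 gives size $(m+1)+(k-m-1)=k$.

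*Case 1: $Q$ contains $2m+1$ points in convex position.* Apply Lemma 4(b) to these points to get $v$ and $o$. The other $2m$ points form a convex polygon $C$. Let $M$ consist of its $m$ diagonals joining opposite vertices, which cross pairwise.

The segment $vo$ has both ends outside $C$, and its line separates the two neighbours of $v$. The matching $M$ connects these neighbours within $C$. Hence $vo$ crosses $M$.

*Case 2: $Q$ contains no such points.* We claim that, after possibly exchanging $U$ and $V$, we have $|V|\ge m$ and $V\cup\{p,q\}$ is not in convex position.

Two convex polygons with vertices in $Q$, lying on opposite sides of their common edge $pq$, have a convex union, because $p$ and $q$ are vertices of $\operatorname{conv}Q$. Suppose the claim fails. If $|U|,|V|\ge m$, then all $3m-1\ge2m+1$ points of $Q$ are in convex position. Otherwise, say, $|U|=m-1$ and $|V|=2m-2\ge m$. Then $V\cup\{p,q\}$ and one point of $U$ form $2m+1$ points in convex position. Both conclusions are excluded, which proves the claim.

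Thus some $v\in V$ lies in the interior of $\operatorname{conv}(V\cup\{p,q\})$. Pick $u\in U$ and triangulate the polygon $\operatorname{conv}(V\cup\{p,q,u\})$ by the diagonals from its vertex $u$. Apply Lemma 4(a) to the triangle containing $v$. It gives a corner $o$ such that $vo$ crosses a segment $uw$ with $w\in (V\setminus\{v\})\cup\{p,q\}$.

If $w\in V$, let $M$ be a star that contains $uw$ and leaves $v$ unmatched. If $w\in\{p,q\}$, then $vo$ crosses the line $pq$ inside $\operatorname{conv}Q$, so it crosses the chord $pq$. In that case let $M$ be any star that leaves $v$ unmatched. Such stars exist because $|V|\ge m$.

This proves that $3k-1$ points have a connected matching of size $k$. Discarding surplus points gives $f(n)\ge\lfloor (n+1)/3\rfloor=\lceil (n-1)/3\rceil$. ∎
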